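\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\VA}{V_{n}({\mathcal A})}
\newcommand{\VAM}{V_{n}({\mathcal A}')}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Fixed subrings of quantum Weyl algebras]
{An elementary proof of the Gorenstein property for fixed subrings of
quantum Weyl algebras}
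\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceken, Palmieri, Wang and Zhang showed that, in characteristic zero,
every fixed subring of the $(-1)$-quantum Weyl algebra on an even number
$n\geq 4$ of generators is filtered Artin-Schelter Gorenstein. We give a
short, self-contained proof. A parity argument on leading exponents
replaces the discriminant, and an explicit invariant Frobenius form
replaces the noncommutative Watanabe theorem.
\end{abstract}

\subjclass[2020]{Primary 16W20, 16E65}

\keywords{quantum Weyl algebra, fixed subring, Artin-Schelter Gorenstein
algebra, leading exponent, Frobenius extension}

\maketitle

\section*{Introduction}

Let $k$ be a field. The \emph{$(-1)$-quantum Weyl algebra} on $n$
generators is
\[
W_n=k\langle x_1,\dots,x_n\rangle/(x_ix_j+x_jx_i-1 : i\neq j).
\]
Groups will always act by $k$-algebra automorphisms.

\begin{maintheorem}[{\cite[Theorem 1]{CPWZ2}}]
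\label{thm1}
If $\ch k=0$ and $n\geq 4$ is even, then $W_n^G$ is filtered
Artin-Schelter Gorenstein for every group $G$ acting on $W_n$.
\end{maintheorem}

Our aim is to prove this theorem from first principles. The proof by
Ceken, Palmieri, Wang and Zhang, which is the only earlier one we know,
rests on two substantial results. We replace both.

The first is the equality $\Aut(W_n)=S_n\times\{\pm1\}$. It is obtained
in \cite{CPWZ1} by finding the dominant term of the discriminant of $W_n$
over its center, a determinant of size $2^n$. Chan, Young and Zhang later
computed this discriminant exactly \cite{CYZ}. Here we look only at the
leading exponents of the images of the generators. These form an
$n\times n$ integer matrix that preserves a nondegenerate form modulo $2$.
The matrix is therefore nonsingular, and surjectivity forces it to be a
permutation matrix [Lemma \ref{lem1.1}]. Leading terms were used for
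quantum polynomial rings with generic parameters by Artamonov and Wisbauer
\cite{AW}; see also \cite{VL}. Exponent matrices that preserve a
commutation form are familiar from quantum tori \cite{OP,Ri}. Our
observation is that, for even $n$, the signs alone suffice.

The second is the noncommutative Watanabe theorem of J{\o}rgensen and
Zhang \cite{JoZ}, which is proved with local cohomology. It is applied in
the filtered form of \cite{JZ}, with homological determinants that were
computed by Koszul duality in \cite{KKZ}. Here we write down one identity
in $\gr W_n$ [Lemma \ref{lem1.3}] and average it over $G$. This shows that
$\gr(W_n^G)$ is a Frobenius extension of a commutative polynomial ring,
and the required Ext groups can then be computed over that ring.
Frobenius extensions are a standard source of Gorenstein properties; see
\cite{BGS}. Our form is the composite of two known ones: the
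top-coefficient form of a quantum affine space \cite{LT}, and the longest
divided difference operator \cite{De,Ma}. The polynomial subring also
appears in \cite[Lemma 2.4]{KKZ}.

Section \ref{sec1} contains the whole proof of Theorem \ref{thm1} and uses
none of the results just discussed. Its outside inputs are textbook facts:
the diamond lemma, the fundamental theorem on symmetric polynomials, and
basic homological algebra over a polynomial ring. In Section \ref{sec2} we
show that the same argument gives the sharper form of the theorem.

\begin{maintheorem}[{\cite[Theorem 1.4]{CPWZ2}}]
\label{thm2}
Let $n\geq4$ be even, and let $G$ be a finite subgroup of $\Aut(W_n)$ with
$2|G|\neq0$ in $k$. Then $W_n^G$ is filtered Artin-Schelter Gorenstein,
Auslander-Gorenstein and $\GKdim$-Macaulay.
\end{maintheorem}

The isomorphism criterion \cite[Theorem 3]{CPWZ2} is a by-product
[Remark \ref{rem1.6}]. Section \ref{sec3} indicates what changes for odd
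$n$. We do not treat the theorem of \cite{CPWZ2} on free subgroups in that
case.

\section{Proof of Theorem \ref{thm1}}
\label{sec1}

In this section and the next, $\ch k\neq2$ and $n$ is even.

A connected graded algebra $R$ is \emph{Artin-Schelter Gorenstein} if
there are integers $d$ and $\ell$ such that, on both the left and the
right, $R$ has injective dimension $d$, $\Ext^i_R(k,R)=0$ for $i\neq d$,
and $\Ext^d_R(k,R)\cong k(\ell)$. An algebra is \emph{filtered
Artin-Schelter Gorenstein} if it has an exhaustive algebra filtration
$k=F_0\subseteq F_1\subseteq\cdots$ whose associated graded algebra is
Artin-Schelter Gorenstein.

Given scalars ${\mathcal A}=\{a_{ij}=a_{ji}\}_{i\neq j}$, write $\VA$ for
the algebra with generators $x_1,\dots,x_n$ and relations
$x_ix_j+x_jx_i=a_{ij}$ for $i\neq j$. Taking all $a_{ij}=1$ gives $W_n$.
Taking all $a_{ij}=0$ gives the skew polynomial ring
$B:=k_{-1}[x_1,\dots,x_n]$. For $i<j<l$, both ways of reordering
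$x_lx_jx_i$ yield $a_{jl}x_i-a_{il}x_j+a_{ij}x_l-x_ix_jx_l$. By the diamond
lemma \cite{Be}, the monomials $x^u=x_1^{u_1}\cdots x_n^{u_n}$, for
$u\in\N^n$, form a basis of $\VA$. The relations give
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
x^ux^v=(-1)^{\sum_{i>j}u_iv_j}\,x^{u+v}
+(\text{terms of smaller total degree}).
\end{equation}
Thus $\gr\VA=B$ for the filtration by total degree.

Order $\N^n$ first by total degree and then lexicographically. The
\emph{leading exponent} of a nonzero $f\in\VA$ is the largest $u$ such that
$x^u$ occurs in $f$. Let $Q$ be the $n\times n$ integer matrix with $0$ on
the diagonal and $1$ elsewhere. If $f$ and $h$ have leading exponents $u$
and $v$, viewed as row vectors, then \eqref{E1.0.1} shows that $fh$ and
$hf$ both have leading exponent $u+v$, and that their leading coefficients
differ by the factor $(-1)^{uQv^T}$.

\begin{lemma}
\label{lem1.1}
Let $g:\VAM\to\VA$ be an algebra isomorphism, and denote the generators of
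$\VAM$ by $x'_i$. Then there are $\sigma\in S_n$ and $r_i\in k^\times$ with
$g(x'_i)=r_ix_{\sigma(i)}$ for all $i$.
\end{lemma}

\begin{proof}
Put $f_i=g(x'_i)$. Let $w_i$ be its leading exponent, which is nonzero
because $f_i\notin k$, and let $L$ be the matrix with rows
$w_1,\dots,w_n$. For $i\neq j$ the element $f_if_j+f_jf_i$ is a scalar, so
the leading terms of its two summands cancel. Hence $w_iQw_j^T$ is odd.
Since $uQu^T$ is even for every $u$, we get
\[
LQL^T\equiv Q\pmod 2.
\]
As $n$ is even, $Q^2$ is the identity modulo $2$. So $\det L$ is odd, and
the $w_i$ are linearly independent.

The products $f_1^{m_1}\cdots f_n^{m_n}$, for $m\in\N^n$, span $\VA$, and
their leading exponents $\sum_i m_iw_i$ are therefore pairwise distinct.
It follows that every nonzero element of $\VA$ has a leading exponent of
this form. In particular each of the $n$ unit vectors is a sum of $w_i$'s,
and so is itself one of the $w_i$. Thus the $w_i$ are the unit vectors in
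some order, and there is $\sigma\in S_n$ such that
\[
f_i=c_i+\sum_s c_{is}x_s\qquad\text{with }c_i,c_{is}\in k
\text{ and }c_{i\sigma(i)}\neq0.
\]

We finish with the linear computation behind \cite[Lemma 4.3]{CPWZ1}. For
$i\neq j$ and any $s$, the coefficients of $x_s^2$ and of $x_s$ in the
scalar $f_if_j+f_jf_i$ are $2c_{is}c_{js}$ and $2(c_ic_{js}+c_jc_{is})$.
Both vanish. Taking $s=\sigma(j)$ gives first $c_{i\sigma(j)}=0$ and then
$c_i=0$.
\end{proof}

The group $S_n\times\{\pm1\}$ acts on $W_n$ and on $B$, with $S_n$
permuting the generators and $-1$ changing the sign of all of them.

\begin{corollary}
\label{cor1.2}
If $n\geq4$, then $\Aut(W_n)=S_n\times\{\pm1\}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem1.1} an automorphism has the form
$x_i\mapsto r_ix_{\sigma(i)}$, and the relations give $r_ir_j=1$ for
$i\neq j$. For distinct $i,j,l$ we get $r_i=r_l^{-1}=r_j$. So the $r_i$
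have a common value, whose square is $1$.
\end{proof}

We turn to $B$. The elements $y_i=x_i^2$ are central, and $B$ is free over
the polynomial ring $Z=k[y_1,\dots,y_n]$. A basis consists of the ordered
products $x_I=\prod_{i\in I}x_i$ for $I\subseteq\{1,\dots,n\}$. The ring
$P=Z^{S_n}$ is a polynomial ring in the $n$ elementary symmetric functions
of the $y_i$, and it is fixed pointwise by $S_n\times\{\pm1\}$.

Let $\tau:B\to Z$ extract the coefficient of $x_1\cdots x_n$ in this basis.
Put $\Delta=\prod_{i<j}(y_i-y_j)$, and define
\[
\partial:Z\to P,\qquad
\partial(f)=\Delta^{-1}\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(f).
\]
The sum is alternating, so it is $\Delta$ times a symmetric polynomial.
The composite
\[
\lambda=\partial\circ\tau:B\to P
\]
is $P$-linear and homogeneous.

\begin{lemma}
\label{lem1.3}
The map $\lambda$ has the following properties.
\begin{enumerate}
\item[(1)] $\lambda(g(b))=\lambda(b)$ for all $g\in S_n\times\{\pm1\}$ and
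$b\in B$.
\item[(2)] There are finitely many elements $p_s,q_s\in B$ such that
\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
b=\sum_s p_s\,\lambda(q_sb)\qquad\text{for all }b\in B.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A permutation $\sigma$ sends $x_I$ to $\pm x_{\sigma(I)}$, and it
multiplies $x_1\cdots x_n$ by $\sgn(\sigma)$. Hence
$\tau(\sigma(b))=\sgn(\sigma)\sigma(\tau(b))$. Also
$\partial(\sigma(f))=\sgn(\sigma)\partial(f)$, and the two signs cancel.
The automorphism $-1$ fixes $Z$ and multiplies $x_I$ by $(-1)^{|I|}$, so it
preserves $\tau$ because $n$ is even.

(2) With new commuting variables $t_1,\dots,t_n$, expand
\[
\prod_{i<j}(t_i-y_j)=\sum_u h_ut^u,\qquad h_u\in Z.
\]
Substitute $t_i=y_{\sigma(i)}$. If $\sigma=1$, the product becomes $\Delta$.
If $\sigma\neq1$, it vanishes, because $\sigma(i)>i$ for some $i$. Hence,
for every $f\in Z$,
\[
\sum_u h_u\,\partial(y^uf)
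=\Delta^{-1}\sum_\sigma\sgn(\sigma)\,\sigma(f)\sum_u h_u\,\sigma(y^u)=f.
\]
Next let $I^c$ be the complement of $I$, and choose the sign in
$x_I^*=\pm x_{I^c}$ so that $x_I^*x_I=x_1\cdots x_n$. The product
$x_I^*x_J$ lies in $Zx_K$, where $K$ is the symmetric difference of $I^c$
and $J$. So $\tau(x_I^*x_J)$ is $1$ if $J=I$ and $0$ otherwise. Therefore
\[
b=\sum_I x_I\,\tau(x_I^*b)=\sum_{I,u}x_Ih_u\,\lambda(y^ux_I^*b).
\qedhere
\]
\end{proof}

The next lemma is the usual change of rings for a Frobenius extension.

\begin{lemma}
\label{lem1.4}
Let $R$ be a connected graded algebra that contains $P$ as a central graded
subalgebra. Suppose that there are a homogeneous $P$-linear map
$\mu:R\to P$ and finitely many $p_s,q_s\in R$ with
$r=\sum_s p_s\,\mu(q_sr)$ for all $r\in R$. Then $R$ is a finitely
generated $P$-module, and for every left or right $R$-module $M$ there are
$P$-linear isomorphisms
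\begin{equation}
\label{E1.4.1}\tag{E1.4.1}
\Ext^i_R(M,R)\cong\Ext^i_P(M,P),\qquad i\geq0.
\end{equation}
Moreover, $R$ is noetherian and Artin-Schelter Gorenstein of injective
dimension $n$.
\end{lemma}

\begin{proof}
The elements $p_s$ and the functionals $r\mapsto\mu(q_sr)$ are dual bases.
So $R$ is finitely generated and projective over $P$, and in particular it
is noetherian. Let $R^*=\Hom_P(R,P)$, with its natural $R$-bimodule
structure. The map
\[
R\to R^*,\qquad a\mapsto\big(r\mapsto\mu(ar)\big),
\]
is a homomorphism of right $R$-modules. It is onto, since $\phi\in R^*$ is
the image of $\sum_s\phi(p_s)q_s$. A surjection between projective
$P$-modules of the same finite rank is bijective, so this map is an
isomorphism. Its transpose $a\mapsto(r\mapsto\mu(ra))$ is then an
isomorphism $R\to R^*$ of left $R$-modules.

On either side we obtain natural isomorphisms
\[
\Hom_R(M,R)\cong\Hom_R(M,R^*)\cong\Hom_P(M,P),
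\]
the second being evaluation at $1$. A projective resolution of $M$ over
$R$ is also one over $P$, and this proves \eqref{E1.4.1}.

The right side of \eqref{E1.4.1} vanishes for $i>n$, because $P$ has global
dimension $n$. For $M=k$, the Koszul complex shows that it is
one-dimensional for $i=n$ and zero otherwise. In this case
\eqref{E1.4.1} is homogeneous, and it shifts degrees by $\deg\mu$ on both
the left and the right. So the definition is satisfied with $d=n$.
\end{proof}

\begin{theorem}
\label{thm1.5}
Let $n\geq4$, and let $G$ be a subgroup of $\Aut(W_n)$ with $|G|\neq0$ in
$k$. Filter $W_n^G$ by total degree. Then $\gr(W_n^G)$ satisfies the
hypotheses of Lemma \ref{lem1.4}. Hence $W_n^G$ is filtered Artin-Schelter
Gorenstein.
\end{theorem}

\begin{proof}
By Corollary \ref{cor1.2}, $G$ lies in $S_n\times\{\pm1\}$, so it preserves
the filtration of $W_n$. Taking $G$-invariants is exact, and thus
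$\gr(W_n^G)=B^G=:R$. This algebra contains $P$.

The averaging operator $\rho=|G|^{-1}\sum_{g\in G}g$ is a projection of $B$
onto $R$, and $\rho(br)=\rho(b)r$ for $b\in B$ and $r\in R$. Lemma
\ref{lem1.3}(1) gives $\lambda\circ\rho=\lambda$, so
$\lambda(q_sr)=\lambda(\rho(q_s)r)$ for $r\in R$. Applying $\rho$ to
\eqref{E1.3.1} with $b=r$, we find
\[
r=\sum_s\rho(p_s)\,\lambda\big(\rho(q_s)r\big)
\qquad\text{for all }r\in R.
\]
This is the hypothesis of Lemma \ref{lem1.4}, with $\mu=\lambda|_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The fixed subring depends only on the image of $G$ in $\Aut(W_n)$. That
image is finite by Corollary \ref{cor1.2}, and its order is nonzero in $k$
since $\ch k=0$. Apply Theorem \ref{thm1.5}.
\end{proof}

\begin{remark}
\label{rem1.6}
An assignment $x'_i\mapsto r_ix_{\sigma(i)}$, with $\sigma\in S_n$ and
$r_i\in k^\times$, defines an isomorphism $\VAM\to\VA$ exactly when
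$a'_{ij}=r_ir_ja_{\sigma(i)\sigma(j)}$ for all $i\neq j$. By Lemma
\ref{lem1.1} there are no other isomorphisms. This recovers
\cite[Theorem 3]{CPWZ2}.
\end{remark}

\section{Proof of Theorem \ref{thm2}}
\label{sec2}

For a finitely generated module $M$ over a noetherian algebra $A$, set
\[
j_A(M)=\inf\{i:\Ext^i_A(M,A)\neq0\}.
\]
The algebra $A$ is \emph{Auslander-Gorenstein} if it has finite injective
dimension on both sides and $j_A(N)\geq i$ for every such $M$, every $i$,
and every submodule $N$ of $\Ext^i_A(M,A)$. It is
\emph{$\GKdim$-Macaulay} if $j_A(M)+\GKdim M=\GKdim A<\infty$ for every
nonzero such $M$.

We use a standard lifting result of Ekstr\"om and Levasseur, as recorded in
\cite[Theorem 1.2(5)]{JZ}: if $A$ is filtered with $F_0=k$, and $\gr A$ is
noetherian, Auslander-Gorenstein and $\GKdim$-Macaulay, then $A$ is
Auslander-Gorenstein and $\GKdim$-Macaulay.

\begin{proof}[Proof of Theorem \ref{thm2}]
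By Theorem \ref{thm1.5} and the lifting result, it is enough to prove the
last two properties for $R=\gr(W_n^G)$. Lemma \ref{lem1.4} shows that $R$
has finite injective dimension. Let $M$ be a nonzero finitely generated
$R$-module, and let $\mathfrak a$ be its annihilator in $P$. Since $P$ is a
polynomial ring, \eqref{E1.4.1} gives
\[
j_R(M)=j_P(M)=\operatorname{ht}\mathfrak a=n-\dim P/\mathfrak a.
\]

Every prime in the support of $\Ext^i_P(M,P)$ has height at least $i$,
because the global dimension of $P_{\mathfrak p}$ is the height of
$\mathfrak p$. By \eqref{E1.4.1}, the same is true of any submodule $N$ of
$\Ext^i_R(M,R)$. Hence $j_R(N)=j_P(N)\geq i$.

Finally, $R/\mathfrak aR$ is a finite module over its central subalgebra
$P/\mathfrak a$, so
\[
\dim P/\mathfrak a=\GKdim_PM\leq\GKdim_RM\leq\GKdim R/\mathfrak aR
=\dim P/\mathfrak a.
\]
Thus $j_R(M)+\GKdim_RM=n=\GKdim R$.
\end{proof}

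\section{Examples and Questions}
\label{sec3}

The parity of $n$ was used twice: to invert $Q$ modulo $2$, and to show
that $-1$ preserves $\lambda$. Both steps fail when $n$ is odd.

\begin{example}
\label{ex3.1}
Let $n=3$ and $\ch k\neq2$. In $W_3$ the element $x_2x_3-x_3x_2$
anticommutes with $x_2$ and $x_3$. So there is an automorphism that fixes
$x_2$ and $x_3$ and sends $x_1$ to $x_1+x_2x_3-x_3x_2$; compare
\cite[Example 5.10]{CPWZ1}. The leading exponents of the images of the
generators are $(0,1,1)$, $(0,1,0)$ and $(0,0,1)$, which are linearly
dependent. Moreover, the automorphism $-1$ of $B$ now changes the sign of
$\lambda$.
\end{example}

Our method therefore does not settle the following question, raised in
\cite{CPWZ2}.

\begin{question}
\label{que3.2}
For odd $n$, which finite subgroups of $\Aut(W_n)$ have a Gorenstein fixed
subring?
\end{question}

\end{document}
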